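\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.0in]{geometry}
\newcommand*{\dotleq}{\mathrel{\dot{\leq}}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\D}[1]{\mathcal{D}^{\mathrm{#1}}}
\newcommand{\A}[1]{\mathcal{A}^{\mathrm{#1}}}
\newcommand{\out}{\mathrm{out}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\allowdisplaybreaks

\begin{document}
\title{Cooperative Cellular Networks With Finite Precision CSIT:\\
GDoF Optimality of Layered Superposition for Any Number of Cells}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a downlink network of $K$ fully cooperating base stations, each with $L$ users, under finite precision channel state information at the transmitters (CSIT). In the multi-cell simple layered superposition (mc-SLS) regime, its generalized degrees-of-freedom (GDoF) region was found by Joudeh and Caire for $K=2$, and by Davoodi and Jafar for $K\leq3$ and $L=1$. We determine the region for all $K$ and $L$. Layered superposition achieves every point, without time-sharing and with at most $K-1$ cooperative codewords. The region is described by a linear program of polynomial size, and the sum-GDoF equals the Held--Karp bound of an asymmetric traveling salesman problem. The converse applies aligned images bounds along trees and combines the trees through an arborescence packing theorem. We then extend the known extremal gains of cooperation over treating inter-cell interference as noise (mc-TIN) from the sum-GDoF to the entire region. When mc-TIN may time-share, the gains for the region and for the symmetric GDoF are $3/2$ in the mc-TIN regime, $2-1/K$ in the mc-CTIN regime, and of order $\log K$ in the mc-SLS regime.
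\end{abstract}

\section{Introduction}
Under finite precision CSIT, transmitters know the strength of each link but cannot rely on the exact value of its fading coefficient. The aligned images (AI) bounds of Davoodi and Jafar \cite{DJ16,DJ17} show that this removes the GDoF benefits of zero forcing. Cooperating transmitters can still send common messages to groups of users and control the power of each message at each antenna. Simple layered superposition (SLS) does exactly this, with independent Gaussian codewords and successive decoding.

Davoodi and Jafar \cite{DJ19} identified a broad parameter regime, the SLS regime, in which this scheme achieves the GDoF region of the three-user multiple-input-single-output broadcast channel (MISO-BC). They also gave outer bounds for more users, without a matching scheme. Chan, Wang and Jafar \cite{CWJ} considered optimality in larger networks plausible, and turned instead to the largest sum-GDoF gain of cooperation over treating interference as noise (TIN). Joudeh and Caire \cite{JC} carried both questions over to $K\times KL$ cellular networks. They proved that SLS is optimal in the mc-SLS regime if there are two cells, or if all inter-cell links have equal strength. For general $K$ they proved cycle bounds, which are not tight but suffice for the extremal sum-GDoF gains. These are the strongest results we know of for this regime. They leave two questions open.

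\emph{Q1. GDoF Region for Any Number of Cells:} Is SLS optimal throughout the mc-SLS regime for all $K$ and $L$, and does the region have a tractable description? The scheme has exponentially many codewords, and the elimination of their power and rate variables is laborious even for two cells.

\emph{Q2. Gains Beyond the Sum-GDoF:} The extremal analysis in \cite{JC} switches off all but the strongest user of each cell. Can cooperation offer larger gains under a fair criterion, such as the symmetric GDoF? This is asked in the conclusion of \cite{JC}.

\subsection{Overview of Results}
Theorem \ref{th:region} answers Q1 affirmatively. We associate a directed graph with the network and prove one GDoF bound for each circulation in it. The MISO-BC cycle bounds of \cite{JC} come from circulations supported on a single cycle. Linear programming duality then turns any tuple satisfying all circulation bounds into a nested family of common messages, with explicit power levels. This contains the two-cell theorem \cite[Th.~3]{JC} and the three-user theorem \cite[Th.~1]{DJ19}, and replaces the outer bound \cite[Th.~2]{JC} by the exact region.

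Theorem \ref{th:gain} answers Q2. The gains in \cite[Th.~4]{JC} bound the enlargement of the whole region, provided that mc-TIN may time-share, and they are attained by the symmetric GDoF. In the mc-SLS regime the proof relies on the structure found in Theorem \ref{th:region}.

Several tools are borrowed. AI bounds were already combined with submodularity in the three-user converse of \cite{DJ19}, and we do not claim that each of our inequalities lies outside the $K$-user family given there. The packing theorem is due to Bang-Jensen, Frank and Jackson \cite{BFJ}, and was applied to routing relaxations by Post and Swamy \cite{PS}. Uncrossing a dual solution into a laminar family is a standard technique, used for the Held--Karp relaxation in \cite{STV}. Our contribution is to show that these tools give matching inner and outer bounds on the GDoF region.

\subsection{Notation}
We write $\langle K\rangle=\{1,\ldots,K\}$ and $(a)^+=\max\{a,0\}$. A family of sets is \emph{laminar} if any two members are disjoint or nested. For a vector $x$ indexed by the arcs of a directed graph, $x(\out\,A)$ and $x(\mathrm{in}\,A)$ are its sums over the arcs leaving and entering the node set $A$.

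\section{Problem Setting}
We use the model of \cite{JC}. The set of users is $\U=\{(l,i):l\in\langle L\rangle,\,i\in\langle K\rangle\}$, and $i(u)$ denotes the cell of user $u$. User $u$ wants an independent message $W_u$ and observes
\begin{equation}
Y_u(t)=\sum_{k=1}^K\bar P^{\alpha_{u,k}}G_{u,k}(t)X_k(t)+Z_u(t),\qquad t\in\langle T\rangle,
\end{equation}
where $\bar P=\sqrt P$. The complex input $X_k$ of base station (BS) $k$ has unit average power, and $Z_u$ is unit-variance Gaussian noise. The strengths $\alpha_{u,k}\geq0$ are known to everyone. We write $a_u=\alpha_{u,i(u)}$ for the direct strength, and order each cell so that $a_{(1,i)}\leq\cdots\leq a_{(L,i)}$.

\subsection{Finite Precision CSIT}
The fading coefficients $\bm G$ are known to the users, and are independent of the messages and inputs. They satisfy the bounded density assumption of \cite{DJ16,DJ19}. That is, their real and imaginary parts are bounded in magnitude, and any $n$ of these parts have a joint density at most $f_{\max}^n$ conditioned on any of the others. The constants do not depend on $P$.

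\subsection{Cooperation and Schemes}
Under full cooperation every BS knows every message. The GDoF region $\D{MBC}$ of this MISO-BC consists of the limits $d_u=\lim_{P\to\infty}R_u(P)/\log P$ of achievable rate tuples.

In \emph{mc-SLS}, each set of users $S$ may have its own Gaussian codeword $X_S$. It carries sub-messages of members of $S$, and each BS sends it at a power of its choice. Users decode the codewords of their sets successively and treat the rest as noise. The resulting region is $\D{SLS}\subseteq\D{MBC}$.

In \emph{mc-TIN}, each BS superposes one codeword for each of its own users, and users decode successively within the cell while treating other cells as noise. The resulting region $\D{TINA}$ is a finite union of polytopes \cite{JYCC}. Time-sharing achieves its convex hull.

\section{Regimes of Interest and Useful Definitions}
\subsection{Multi-Cell SLS, CTIN and TIN Regimes}
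The following regimes are those of \cite{JC}. As in the proofs there, the inter-cell conditions apply to all users, including those with $l=1$.

\begin{definition}\textbf{(Regimes).}
A network is in the mc-SLS regime $\A{SLS}$ if, for all $k\in\langle K\rangle$ and all users $u,v$ in different cells,
\begin{align}
&a_u\geq\alpha_{u,k},\qquad a_u-\alpha_{v,i(u)}\geq(\alpha_{u,k}-\alpha_{v,k})^+,\label{eq:sls1}\\
&a_{(l,i)}-\alpha_{(l,i),k}\geq a_{(l-1,i)}-\alpha_{(l-1,i),k}\qquad\text{for all $i$ and $l\geq2$}.\label{eq:sls2}
\end{align}
It is in the mc-CTIN regime $\A{CTIN}$ if also $a_u\geq\alpha_{u,i(v)}+\alpha_{v,i(u)}$. It is in the mc-TIN regime $\A{TIN}\subseteq\A{CTIN}$ if, for all $k\neq i(u)$, it further satisfies $a_u\geq\alpha_{u,k}+\alpha_{v,i(u)}$ and
$a_u\geq\alpha_{u,k}+a_{u'}-(\alpha_{u',k}-\alpha_{u,k})^+$. The last condition applies when $u=(l,i)$ with $l\geq2$, and $u'=(l-1,i)$. \hfill$\lozenge$
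\end{definition}

\subsection{Useful Definitions}
Add a ground node $0$ with $\alpha_{0,k}=0$ for all $k$, and let $\V=\U\cup\{0\}$. For a user $u$ and a node $v$, put
\[
\delta_{uv}=a_u-\alpha_{v,i(u)},\qquad\delta_{0v}=0 .
\]

\begin{definition}\textbf{(Network Graph).}
The directed graph $(\V,\E)$ has three types of arcs:
\begin{itemize}
\item $0\to u$ for every user $u$;
\item the intra-cell arcs $(l,i)\to(l-1,i)$ for $l\geq2$;
\item $(1,i)\to v$ for every node $v$ outside cell $i$, including $v=0$.
\end{itemize}
The length of the arc $u\to v$ is $\delta_{uv}$. \hfill$\lozenge$
\end{definition}
If $u=(l,i)$ and $v$ is outside cell $i$, then $\delta_{uv}$ is the length of the path $u\to\cdots\to(1,i)\to v$. In the mc-SLS regime, \eqref{eq:sls1} and \eqref{eq:sls2} give
\begin{equation}\label{eq:delta}
\delta_{uv}=\max_k(\alpha_{u,k}-\alpha_{v,k})^+
\end{equation}
for every arc, and for every pair of users in different cells.

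\begin{definition}\textbf{(Circulation Bounds).}
A circulation is a vector $x\in\mathbb R_+^{\E}$ whose inflow equals its outflow at every node. Let $\lambda_x(u)=\min\{x(\out\,A):u\in A\subseteq\U\}$. The region $\D{circ}$ consists of all $\mathbf d\in\mathbb R_+^{\U}$ such that
\begin{equation}\label{eq:circ}
\sum_{u\in\U}\lambda_x(u)\,d_u\leq\sum_{e\in\E}\delta_ex_e
\end{equation}
for every circulation $x$. \hfill$\lozenge$
\end{definition}
A circulation satisfies $x(\out\,A)=x(\mathrm{in}\,A)$ for all $A$. Hence $\lambda_x(u)$ is the maximum flow under capacities $x$ both from $u$ to $0$ and from $0$ to $u$.

\begin{definition}\textbf{(Cycle Bounds \cite{JC}).}
Let $\bar d_{(l,i)}=\sum_{s\leq l}d_{(s,i)}$. For a cyclic sequence $\pi=(u_1,\ldots,u_M)$ of users from distinct cells, let $\Delta_\pi=\sum_m\delta_{u_mu_{m+1}}$ if $M\geq2$, and $\Delta_\pi=a_{u_1}$ if $M=1$. The region $\D{PTIN}$ consists of all $\mathbf d\geq0$ with $\sum_m\bar d_{u_m}\leq\Delta_\pi$ for all $\pi$. \hfill$\lozenge$
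\end{definition}
It is known that $\D{PTIN}\subseteq\D{TINA}$ in the mc-SLS regime, with equality in the mc-CTIN regime \cite{JYCC,JC}. A unit circulation on a cycle through $0$ turns \eqref{eq:circ} into $\bar d_u\leq a_u$ when $M=1$, and into
\begin{equation}\label{eq:cyc}
\sum_{j=1}^M\bar d_{u_j}\leq\Delta_\pi+\alpha_{u_{m+1},i(u_m)},\qquad m\in\langle M\rangle,
\end{equation}
when $M\geq2$. These are the outer bounds of \cite[Th.~2]{JC}.

\section{Main Results and Insights}
\subsection{Optimality of Multi-Cell SLS}
\begin{theorem}\label{th:region}
For all $K,L\geq1$ and every network in the mc-SLS regime,
\[
\D{MBC}=\D{SLS}=\D{circ}.
\]
Every point is achieved without time-sharing, by at most $KL$ single-cell codewords and at most $K-1$ cooperative codewords, whose decoding sets form a laminar family.

Equivalently, $\mathbf d\geq0$ belongs to $\D{MBC}$ if and only if there are real numbers $p_v$ and $z_v^w$, for $v\in\V$ and $w\in\U$, with $p_0=z_0^w=0$, $z_w^w\geq d_w$, and
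\begin{equation}\label{eq:lp}
\sum_{w\in\U}(z_u^w-z_v^w)^+\leq\delta_{uv}+p_v-p_u\qquad\text{for all }(u,v)\in\E.
\end{equation}
\end{theorem}
The converse is proved in Section \ref{sec:outer}, and the remaining claims in Section \ref{sec:ach}. One may read $p_v$ as the interference floor of user $v$, and $z_v^w$ as the amount of $W_w$ that user $v$ decodes. After linearizing the positive parts, \eqref{eq:lp} has $O(K^3L^2)$ variables and constraints. Any weighted sum-GDoF, and the symmetric GDoF, can therefore be computed in polynomial time.

\begin{corollary}\label{cor:hk}
In the mc-SLS regime, the sum-GDoF $d_\Sigma^{\mathrm{MBC}}$ equals that of the $K\times K$ network formed by the users $(L,i)$. For $L=1$,
\[
d_\Sigma^{\mathrm{MBC}}=\min\Big\{\sum_e\delta_ex_e:\ x\text{ a circulation},\ x(\out\,A)\geq1\text{ for all }\emptyset\neq A\subseteq\U\Big\}.
\]
\end{corollary}
This is the Held--Karp relaxation of the asymmetric traveling salesman problem on $K+1$ nodes, in the form used in \cite{STV}. The cycle bounds that involve all $K$ cells are the lengths of tours. Their looseness is thus the integrality gap of that relaxation, which is bounded by a constant \cite{STV}.

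\begin{remark}
Let $K=3$ and $L=1$. Put unit flow on the arcs of the two trees
\[
\{0\to2,\ 2\to1,\ 2\to3\},\qquad\{0\to3,\ 3\to1,\ 1\to2\},
\]
and on $1\to0$ and $3\to0$. This is a circulation with $\lambda_x\equiv2$, so
\[
2(d_1+d_2+d_3)\leq a_1+a_3+\delta_{12}+\delta_{21}+\delta_{23}+\delta_{31}.
\]
Up to relabeling, this is the one bound in \cite[Th.~1]{DJ19} that is not a cycle bound. \hfill$\lozenge$
\end{remark}

\begin{remark}
For $L=1$, transposing the matrix of strengths preserves the SLS regime and replaces $\delta_{uv}$ by $\delta_{vu}+a_u-a_v$, where $a_0=0$. Reversing a circulation then preserves both sides of \eqref{eq:circ}. Hence the region is invariant under transposition for all $K$, as observed for $K=3$ in \cite{DJ19}. \hfill$\lozenge$
\end{remark}

\subsection{Extremal Gains for the Entire Region}
For a regime $\mathcal A$ and fixed $K,L$, let $\rho(\mathcal A)$ be the least $\rho$ such that $\D{MBC}\subseteq\rho\cdot\mathrm{conv}\,\D{TINA}$ for all networks in $\mathcal A$. It bounds the gain in every nondecreasing, positively homogeneous utility. The symmetric GDoF of a region is the largest $d$ for which it contains $(d,\ldots,d)$. Let $\rho_{\mathrm{sym}}(\mathcal A)$ be the supremum of the ratio of the symmetric GDoF of $\D{MBC}$ to that of $\mathrm{conv}\,\D{TINA}$, over networks where the latter is positive. Clearly $\rho_{\mathrm{sym}}\leq\rho$.

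\begin{theorem}\label{th:gain}
For all $K\geq2$ and $L\geq1$,
\begin{gather*}
\rho_{\mathrm{sym}}(\A{TIN})=\rho(\A{TIN})=\tfrac32,\qquad
\rho_{\mathrm{sym}}(\A{CTIN})=\rho(\A{CTIN})=2-\tfrac1K,\\
\tfrac12+\tfrac14\lfloor\log_2K\rfloor\leq\rho_{\mathrm{sym}}(\A{SLS})\leq\rho(\A{SLS})\leq3+2\ln K.
\end{gather*}
Moreover, in the mc-SLS regime the sum-GDoF $d_\Sigma^{\mathrm{TIN}}$ of mc-TIN satisfies
\begin{equation}\label{eq:sumgain}
d_\Sigma^{\mathrm{MBC}}\leq\big(1+\tfrac12\log_2K\big)\,d_\Sigma^{\mathrm{TIN}}.
\end{equation}
\end{theorem}
The proof is in Section \ref{sec:gain}. None of these bounds depends on $L$, although weak users can no longer be discarded.

\section{Outer Bounds}\label{sec:outer}
We show that $\D{MBC}\subseteq\D{circ}$. By \cite{DJ16}, see also \cite[Sec.~5]{JC}, it suffices to consider the deterministic channel
\[
\bar Y_u(t)=\sum_k\big\lfloor\bar P^{\alpha_{u,k}-\alpha_{\max,k}}G_{u,k}(t)\bar X_k(t)\big\rfloor .
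\]
Here $\alpha_{\max,k}=\max_u\alpha_{u,k}$, and the real and imaginary parts of $\bar X_k(t)$ are integers between $0$ and $\lceil\bar P^{\alpha_{\max,k}}\rceil$. Let $\bar{\bm Y}_u$ be the output over $T$ channel uses. We need two published results.

\begin{lemma}[AI bound {\cite[Lemma 1]{DJ17}}, as stated in {\cite[Lemma 1]{JC}}]\label{lem:ai}
If a random variable $U$ and the inputs are jointly independent of $\bm G$, then for any users $u,v$,
\[
H(\bar{\bm Y}_u\mid\bm G,U)-H(\bar{\bm Y}_v\mid\bm G,U)\leq\max_k(\alpha_{u,k}-\alpha_{v,k})^+\,T\log P+T\,o(\log P).
\]
\end{lemma}
Let $\bar{\bm Y}_0$ be a constant. The inequality then also holds for $u=0$ trivially, and for $v=0$ by counting the possible outputs.

An \emph{out-tree} is a tree rooted at $0$ with all arcs directed away from the root. It need not contain every node.

\begin{lemma}[Arborescence packing {\cite[Th.~2.6]{BFJ}}, see also {\cite[Sec.~3]{PS}}]\label{lem:bfj}
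Consider a directed multigraph in which every node other than $0$ has in-degree at least its out-degree. Let $\lambda(u)$ be the maximum number of arc-disjoint paths from $0$ to $u$. For every integer $n\geq0$ there are $n$ arc-disjoint out-trees such that each node $u\neq0$ lies in at least $\min\{n,\lambda(u)\}$ of them.
\end{lemma}

\subsection{Tree Bounds}
Fix $\mathbf d\in\D{MBC}$ and codes that achieve it on the deterministic channel. We write $\dotleq$ for an inequality that holds up to terms vanishing as $T\to\infty$ and then $P\to\infty$. For $v\in\V$ and $A\subseteq\U$, let $W_A=(W_u:u\in A)$ and
\[
h_v=\frac{H(\bar{\bm Y}_v\mid\bm G)}{T\log P},\qquad
J_v(A)=\frac{I(W_A;\bar{\bm Y}_v\mid\bm G)}{T\log P},\qquad
c_{uv}=\delta_{uv}+h_v-h_u .
\]

\begin{lemma}\label{lem:tree}
Every arc satisfies $0\dotleq c_e$, and every out-tree $F$ of the network graph satisfies
\[
\sum_{u\in F\setminus\{0\}}d_u\ \dotleq\ \sum_{e\in F}c_e .
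\]
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:ai} with $U=W_A$ and use \eqref{eq:delta}. For each arc $(u,v)$ this gives $(h_u-J_u(A))-(h_v-J_v(A))\dotleq\delta_{uv}$, that is,
\begin{equation}\label{eq:transfer}
J_v(A)\dotleq J_u(A)+c_{uv}.
\end{equation}
Taking $A=\emptyset$ proves the first claim.

The messages are independent of each other and of $\bm G$. For disjoint $A$ and $B$ we therefore have $I(W_B;\bar{\bm Y}_u\mid\bm G,W_A)\geq I(W_B;\bar{\bm Y}_u\mid\bm G)$, and so
\begin{equation}\label{eq:super}
J_u(A)+J_u(B)\leq J_u(A\cup B).
\end{equation}
Fano's inequality gives $d_u\dotleq J_u(\{u\})$.

For a user $u$ in $F$, let $A_u$ consist of $u$ and its descendants. It is the disjoint union of $\{u\}$ and the sets $A_v$ of the children $v$ of $u$. By \eqref{eq:transfer} and \eqref{eq:super},
\[
d_u+\sum_{v:(u,v)\in F}J_v(A_v)\ \dotleq\ J_u(A_u)+\sum_{v:(u,v)\in F}c_{uv}.
\]
Since $J_0\equiv0$, inequality \eqref{eq:transfer} at the root gives
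\[
\sum_{v:(0,v)\in F}J_v(A_v)\ \dotleq\ \sum_{v:(0,v)\in F}c_{0v}.
\]
Add these inequalities over all nodes of $F$. Each term $J_v(A_v)$ appears once on each side and cancels.
\end{proof}

\subsection{Circulation Bounds: Converse of Theorem \ref{th:region}}
The tree bounds contain the unknown entropies $h_v$, which a circulation eliminates. Let $x$ be an integer circulation, and replace each arc $e$ by $x_e$ parallel copies. By Lemma \ref{lem:bfj} with $n=\max_u\lambda_x(u)$, there are out-trees $F_1,\ldots,F_n$ that use each arc $e$ at most $x_e$ times and contain each user $u$ at least $\lambda_x(u)$ times. The two parts of Lemma \ref{lem:tree} give
\[
\sum_u\lambda_x(u)d_u\ \dotleq\ \sum_{j=1}^n\sum_{e\in F_j}c_e\ \dotleq\ \sum_ex_ec_e\ =\ \sum_ex_e\delta_e .
\]
The equality holds because flow is conserved at every node. The number of inequalities used depends only on the graph and on $x$, so the limit gives \eqref{eq:circ}.

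Both sides of \eqref{eq:circ} are continuous and positively homogeneous in $x$, and rational circulations are dense among all circulations. Hence \eqref{eq:circ} holds for every circulation.

\begin{remark}
The regime entered only through \eqref{eq:delta}. Thus \eqref{eq:circ} is an outer bound for an arbitrary MISO-BC with finite precision CSIT, if one uses the complete directed graph on $\V$ and takes \eqref{eq:delta} as the definition of the lengths. \hfill$\lozenge$
\end{remark}

\section{Optimality of Multi-Cell SLS in $K$-Cell Networks}\label{sec:ach}
We show that $\D{circ}\subseteq\D{SLS}$. Duality first provides rates and interference floors. We then make the decoding sets laminar, and finally read off the transmit powers.

\subsection{Layerings}
A \emph{block} is either a set $Q_{l,i}=\{(l,i),\ldots,(L,i)\}$, called a single-cell block, or a union of two or more whole cells, called a cooperative block. For $l\geq2$, the only arc leaving $Q_{l,i}$ is $(l,i)\to(l-1,i)$, and $Q_{l,i}$ is the only block that this arc leaves.

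A \emph{layering} for $\mathbf d\geq0$ consists of floors $p\in\mathbb R^{\V}$ with $p_0=0$, and numbers $y_{S,w}\geq0$ for blocks $S$ and users $w\in S$. Writing $y_S=\sum_{w\in S}y_{S,w}$ for the \emph{width} of $S$, we require
\begin{align}
\sum_{S:\,u\in S,\,v\notin S}y_S&\leq\delta_{uv}+p_v-p_u&&\text{for all }(u,v)\in\E,\label{eq:L1}\\
d_w&\leq\sum_{S\ni w}y_{S,w}&&\text{for all }w\in\U.\label{eq:L2}
\end{align}
The arcs out of $0$ force $p\geq0$.

There is a useful symmetric form of \eqref{eq:L1}. Let $m_v=p_v+\frac12\sum_{S\ni v}y_S$, and let $\sigma(u,v)$ be the total width of the blocks containing exactly one of $u$ and $v$. Then \eqref{eq:L1} is equivalent to
\begin{equation}\label{eq:sym}
\tfrac12\sigma(u,v)\leq\delta_{uv}+m_v-m_u .
\end{equation}
Since $\sigma$ obeys the triangle inequality, summing along a path extends \eqref{eq:sym} to every user $u$ and every node $v$ outside its cell.

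\begin{lemma}\label{lem:dual}
Every $\mathbf d\in\D{circ}$ has a layering.
\end{lemma}
\begin{lemma}\label{lem:lam}
If $\mathbf d$ has a layering, then it has one in which the blocks of positive width form a laminar family and \eqref{eq:L1} is an equality on every intra-cell arc.
\end{lemma}
These lemmas are proved in Appendices \ref{app:dual} and \ref{app:lam}.

\subsection{Power Allocation and Decoding}
Fix a layering as in Lemma \ref{lem:lam}. By adding blocks of zero width, extend its support to a laminar family $\HH$ that contains every $Q_{l,i}$ and whose unions of cells form a binary tree with the $K$ cells as leaves. Then $\HH$ has $KL$ single-cell blocks and $K-1$ cooperative blocks. For $S\in\HH$ and $v\in\V$, define
\[
\tau_v(S)=p_v+\sum_{B\in\HH:\,v\in B\subseteq S}y_B .
\]
In particular, $\tau_v(S)=p_v$ if $v\notin S$. For each cell $i$ that meets $S$, define
\[
r_{S,i}=\tau_{(L,i)}(S)-a_{(L,i)} .
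\]

\begin{lemma}\label{lem:level}
If cell $i$ meets $S\in\HH$, then $r_{S,i}+\alpha_{v,i}\leq\tau_v(S)$ for every $v\in\V$. Equality holds if $v$ belongs to both $S$ and cell $i$.
\end{lemma}
\begin{proof}
Let $u=(l,i)$ and $u'=(l-1,i)$. Equality in \eqref{eq:L1} reads $p_u+y_{Q_{l,i}}-a_u=p_{u'}-a_{u'}$. The blocks containing $u$ are $Q_{l,i}$ and the blocks containing $u'$. Also, $Q_{l,i}\subseteq S$ exactly when $u\in S$. Therefore
\[
\tau_u(S)-a_u\leq\tau_{u'}(S)-a_{u'},
\]
with equality if $u\in S$. Descending from $l=L$ proves both claims for users in cell $i$.

Now let $v$ be outside cell $i$, and let $b=(1,i)$. By \eqref{eq:L1},
\[
\tau_b(S)-\tau_v(S)\leq p_b-p_v+\sum_{B:\,b\in B,\,v\notin B}y_B\leq\delta_{bv}.
\]
Hence $r_{S,i}+\alpha_{v,i}\leq\tau_b(S)-a_b+\alpha_{v,i}=\tau_b(S)-\delta_{bv}\leq\tau_v(S)$.
\end{proof}

Taking $v=0$ shows that $r_{S,i}\leq0$. For each $S\in\HH$ of positive width, let $X_S$ be an independent unit-power Gaussian codeword that carries a sub-message of GDoF $y_{S,w}$ for each $w\in S$. Put $X_S=0$ if $y_S=0$. BS $i$ transmits
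\[
X_i=\frac1{\sqrt{|\HH|}}\sum_{S\in\HH:\ S\text{ meets cell }i}\bar P^{r_{S,i}}X_S ,
\]
which satisfies the power constraint.

The members of $\HH$ containing a user $v$ form a chain $S_1\subset\cdots\subset S_n$. By Lemma \ref{lem:level}, $X_{S_j}$ reaches $v$ with power exponent $\tau_v(S_j)$. The noise and all codewords outside the chain have exponent at most $p_v$. User $v$ decodes in the order $S_n,\ldots,S_1$. When it decodes $X_{S_j}$, the remaining interference and noise have exponent at most $\tau_v(S_j)-y_{S_j}$. This step supports the rate $y_{S_j}\log P-O(1)$.

To justify the last sentence, we check that the copies of a codeword sent by different BSs do not cancel. Up to a constant factor, the coefficient of $X_{S_j}(t)$ at user $v$ is $\bar P^{\tau_v(S_j)}g(t)$, where $g(t)$ is $G_{v,i(v)}(t)$ plus a function of the other coefficients at time $t$. Bounded density in the complex plane gives $\mathbb E[\,|g(t)|^{-1}\mid\text{past coefficients}]\leq C$, with $C$ independent of $P$. Thus $\mathbb E\prod_t|g(t)|^{-1}\leq C^T$. By Markov's inequality, $\frac1T\sum_t\log|g(t)|\geq-\log(2C)$ with probability at least $1-2^{-T}$. The usual Gaussian random coding argument therefore gives the stated rate.

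By \eqref{eq:L2}, the scheme achieves $\mathbf d$. Together with Section \ref{sec:outer}, this proves $\D{MBC}=\D{SLS}=\D{circ}$.

\subsection{The Compact Description and the Sum-GDoF}
Given a layering, the choice $z_v^w=\sum_{S\ni v,w}y_{S,w}$ satisfies \eqref{eq:lp} and the conditions preceding it. Conversely, suppose that those conditions hold, and let $x$ be a circulation. Choose a flow $f^w\leq x$ of value $\lambda_x(w)$ from $w$ to $0$. Then
\[
\lambda_x(w)d_w\leq\lambda_x(w)z_w^w=\sum_{(u,v)\in\E}f^w_{uv}(z_u^w-z_v^w)\leq\sum_{(u,v)\in\E}x_{uv}(z_u^w-z_v^w)^+ .
\]
Sum over $w$ and apply \eqref{eq:lp}. The floors cancel, leaving \eqref{eq:circ}. This completes the proof of Theorem \ref{th:region}.

Every block contains a user $(L,i)$, to whom its whole width can be assigned. This proves the first claim of Corollary \ref{cor:hk}. For $L=1$ every nonempty set of users is a block, so the second claim is \eqref{eq:duality} with all weights equal to one.

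\section{Extremal Gains of Multi-Cell Cooperation}\label{sec:gain}
This section proves Theorem \ref{th:gain}.

\subsection{Lower Bounds}
We use three networks with $L=1$, patterned on the extremal constructions of \cite{CWJ}. Each is specified by a common direct strength $a$ and lengths $\delta_{ij}$, with $\alpha_{j,i}=a-\delta_{ij}$. The lengths obey the triangle inequality and are at most $a$, so the networks are in the SLS regime. We give each a layering with zero floors, and share every block equally among its members.

\emph{TIN regime.} Take two cells with $a=1$ and $\delta_{12}=\delta_{21}=1/2$. Give width $1/2$ to each of the three blocks. The total is $3/2$, whereas the TIN sum-GDoF is at most $\Delta_{(1,2)}=1$.

\emph{CTIN regime.} Take $a=K$ and $\delta_{ij}=(j-i)\bmod K$, so that $\alpha_{i,j}+\alpha_{j,i}=a$. Give width $1$ to each cell and width $K-1$ to the set of all cells. The total is $2K-1$, whereas the TIN sum-GDoF is at most $\Delta_{(1,\ldots,K)}=K$.

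\emph{SLS regime.} Take $2^n$ cells, where $n=\lfloor\log_2K\rfloor$, and group them dyadically. Let $a=1$, and let $\delta_{ij}=2^{s-1-n}$ if the smallest group containing $i$ and $j$ has size $2^s$. Give width $2^{-n}$ to each cell and width $2^{s-1-n}$ to each group of size $2^s\geq2$. The total is $1+n/2$.

Under TIN, any two users with positive GDoF satisfy $d_i+d_j\leq\delta_{ij}+\delta_{ji}=2\delta_{ij}$. Hence each such $d_i$ is at most twice the fraction of cells in the largest group that contains $i$ and no other such user. These groups are disjoint, so the TIN sum-GDoF is at most $2$.

In each example the layering gives all users the same GDoF $d$, and time-sharing cannot increase the TIN sum-GDoF. This gives the three ratios claimed.

To reach arbitrary $K$ and $L$, add isolated cells, and add stronger users to the cells. A new user $(l,i)$ has strength $l\Lambda$ from its own BS and zero from the others. For large $\Lambda$ the regime is preserved. Extend the old blocks to whole cells, and give each new user $(l,i)$ floor zero and its own block $Q_{l,i}$ of width $d$. Then \eqref{eq:L1} still holds, so the symmetric GDoF $d$ remains achievable. Adding users cannot increase the symmetric GDoF of mc-TIN.

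\subsection{Upper Bounds in the mc-TIN and mc-CTIN Regimes}
Here $\D{TINA}=\D{PTIN}$, and the cycle bounds \eqref{eq:cyc} suffice. Fix $\pi$ with $M\geq2$, and let $\beta=\min_m\alpha_{u_{m+1},i(u_m)}$. We must compare $\Delta_\pi+\beta$ with $\Delta_\pi$.

In the mc-TIN regime, $\delta_{u_mu_{m+1}}\geq\alpha_{u_m,i(u_{m-1})}\geq\beta$ for every $m$. Hence $\beta\leq\Delta_\pi/2$.

In the mc-CTIN regime, choose consecutive users $u,v$ of $\pi$ with $\delta_{uv}\geq\Delta_\pi/M$. The regime condition, and the triangle inequality implied by \eqref{eq:delta}, give
\[
\beta\leq\alpha_{v,i(u)}\leq\delta_{vu}\leq\Delta_\pi-\delta_{uv}\leq(1-1/K)\Delta_\pi .
\]
Thus $\D{MBC}$ lies in $\frac32\D{PTIN}$ and in $(2-\frac1K)\D{PTIN}$, respectively.

\subsection{Upper Bound in the mc-SLS Regime}
Fix weights $\bm\mu\geq0$, and let $\gamma$ be the maximum of $\bm\mu\cdot\mathbf d$ over $\D{TINA}$. The set $\mathrm{conv}\,\D{TINA}$ is compact and closed under decreasing coordinates. It therefore suffices to prove $\bm\mu\cdot\mathbf d\leq(3+2\ln K)\gamma$ for all $\mathbf d\in\D{MBC}$. Take a layering for $\mathbf d$.

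\emph{Single-cell blocks.} Let $\mathbf d'$ be the tuple that these blocks carry. Then $\bar d'_{(l,i)}\leq\sum_{s\leq l}y_{Q_{s,i}}$. The path from $(l,i)$ down to $(1,i)$ and out of the cell leaves each block in this sum. Sum \eqref{eq:L1} around the cycle of the graph corresponding to $\pi$, passing through $0$ if $M=1$. This gives $\mathbf d'\in\D{PTIN}$, so $\bm\mu\cdot\mathbf d'\leq\gamma$.

\emph{Cooperative blocks.} We adapt the counting argument used for greedy Steiner trees \cite{IW,AA}. Let $u_i$ be a user of largest weight $\mu_i$ in cell $i$, and number the cells so that $\mu_1\geq\cdots\geq\mu_K$. Let $\ell_i$ be the total width of the cooperative blocks whose lowest-numbered cell is $i$. These blocks contribute at most $\sum_i\mu_i\ell_i$ to $\bm\mu\cdot\mathbf d$.

Fix $\theta>0$. Let $I=\{i:\mu_i\ell_i\geq\theta\}$, and put $e_i=\theta/(2\mu_i)\leq\ell_i/2$ for $i\in I$. If $i<j$ belong to $I$, every block counted in $\ell_j$ separates $u_j$ from $u_i$. Therefore
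\[
e_i\leq e_j\leq\tfrac12\sigma(u_i,u_j),\qquad e_i\leq\tfrac12\sigma(u_i,0).
\]
The second inequality holds for every $i\in I$. Let each BS $i\in I$ serve only $u_i$, with power exponent $m_{u_i}+e_i-a_{u_i}$, and silence the other BSs. By \eqref{eq:sym} with $v=0$, this exponent is nonpositive. By \eqref{eq:sym} again, the signal reaches any other served user $u_j$ with exponent
\[
m_{u_i}+e_i-\delta_{u_iu_j}\leq m_{u_j}.
\]
Since $m\geq0$, TIN delivers GDoF $e_i$ to each $u_i$ with $i\in I$. Hence $|I|\theta/2\leq\gamma$.

It follows that the $n$-th largest of the numbers $\mu_i\ell_i$ is at most $2\gamma/n$. Their sum is at most $2(1+\ln K)\gamma$. Adding the single-cell contribution proves the bound.

\subsection{Upper Bound for the Sum-GDoF}
Take a sum-GDoF optimal layering and its family $\HH$. For a node $S$ of the binary tree of unions of cells, let $n(S)$ be its number of cells, and put
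\[
\Omega(S)=\sum_{B\in\HH:\,B\subseteq S}y_B,\qquad
\omega(S)=\max_{i:\,(L,i)\in S}\big(\tau_{(L,i)}(S)-p_{(L,i)}\big).
\]
Let $\Gamma(S)$ be the largest sum of $\omega$ over a family of disjoint tree nodes contained in $S$.

We have $\Gamma(\U)\leq d_\Sigma^{\mathrm{TIN}}$. Indeed, for each node $S$ of such a family, choose a cell $i$ attaining $\omega(S)$ and let BS $i$ serve $(L,i)$ with exponent $r_{S,i}$. Silence all other BSs. By Lemma \ref{lem:level}, each served user sees interference at or below its floor, and obtains $\omega(S)$.

We claim that $\Omega(S)-\omega(S)\leq\frac12\Gamma(S)\log_2n(S)$. For a single cell both sides are zero. If $S$ has children $S_1,S_2$, then $\omega(S)=y_S+\max_j\omega(S_j)$. Write $\Gamma_j=\Gamma(S_j)$ and $n_j=n(S_j)$. By induction,
\begin{align*}
\Omega(S)-\omega(S)&=\sum_{j=1}^2\big(\Omega(S_j)-\omega(S_j)\big)+\min_j\omega(S_j)\\
&\leq\tfrac12\sum_{j=1}^2\Gamma_j\log_2n_j+\min_j\Gamma_j
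\ \leq\ \tfrac12(\Gamma_1+\Gamma_2)\log_2(n_1+n_2).
\end{align*}
The last step uses $(n_1+n_2)^2\geq4n_1n_2$. Since $\Gamma_1+\Gamma_2\leq\Gamma(S)$, the claim follows. Finally, $d_\Sigma^{\mathrm{MBC}}\leq\Omega(\U)$ and $\omega(\U)\leq\Gamma(\U)$ give \eqref{eq:sumgain}. This completes the proof of Theorem \ref{th:gain}.

\section{Conclusion}
Layered superposition achieves the GDoF region of the $K\times KL$ MISO-BC under finite precision CSIT throughout the mc-SLS regime. A laminar family of common messages suffices, and the region has a description of polynomial size. The same structure bounds the gain of cooperation over time-shared mc-TIN for the entire region.

Some questions remain. We have not determined the constant in the logarithmic gain. We also leave open the question in \cite{JC} of whether that gain survives when mc-TIN is replaced by the best non-cooperative scheme. By Theorem \ref{th:region}, only the non-cooperative side of that comparison is now unknown.

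\appendix
\section{Proof of Lemma \ref{lem:dual}}\label{app:dual}
The tuples that have a layering form a polyhedron. It contains $\mathbf0$, since all arc lengths are nonnegative, and it is closed under decreasing coordinates. Suppose that $\mathbf d\in\D{circ}$ lies outside it. Then there are weights $\bm\mu\geq0$ for which $\bm\mu\cdot\mathbf d$ exceeds the maximum of $\bm\mu\cdot\mathbf d'$ over the polyhedron.

Assign a multiplier $x_e\geq0$ to each inequality \eqref{eq:L1}. The floors are free variables, so the dual constraints make $x$ a circulation. Linear programming duality gives
\begin{equation}\label{eq:duality}
\max\bm\mu\cdot\mathbf d'=\min\Big\{\sum_e\delta_ex_e:\ x\text{ a circulation},\ x(\out\,S)\geq\max_{w\in S}\mu_w\text{ for all blocks }S\Big\}.
\end{equation}
The minimization is feasible because the graph is strongly connected. Let $x$ attain the minimum. We claim that $\lambda_x(w)\geq\mu_w$ for every user $w=(l,i)$. Let $w\in A\subseteq\U$.

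Suppose first that $(1,i)\notin A$. Then some arc $(s,i)\to(s-1,i)$ with $2\leq s\leq l$ leaves $A$. It is the only arc leaving the block $Q_{s,i}$, which contains $w$. Hence $x(\out\,A)\geq\mu_w$.

Suppose next that $(1,i)\in A$. Let $S$ be the union of the cells $j$ with $(1,j)\in A$, and let $R=A\setminus S$. Then $S$ is a block containing $w$. Every arc leaving $S$ starts at a user $(1,j)\in A$, so it either enters $R$ or leaves $A$. Every arc leaving $R$ is an intra-cell arc in a cell disjoint from $S$, so it leaves $A$. Therefore
\[
x(\out\,A)\geq x(\out\,S)-x(\mathrm{in}\,R)+x(\out\,R)=x(\out\,S)\geq\mu_w .
\]
This proves the claim. Now \eqref{eq:circ} gives $\bm\mu\cdot\mathbf d\leq\sum_w\lambda_x(w)d_w\leq\sum_e\delta_ex_e$, contradicting the choice of $\bm\mu$.

\section{Proof of Lemma \ref{lem:lam}}\label{app:lam}
Let $\phi(S)=|S|\,|\V\setminus S|$. Among the layerings for $\mathbf d$, choose one minimizing $\sum_Sy_S\phi(S)$. The minimum is attained, since this is a feasible linear program bounded below.

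Suppose that two blocks $S,B$ of positive width are neither disjoint nor nested. A single-cell block is disjoint from or nested with every block, so $S$ and $B$ are unions of cells. Choose users $s,b$ and $\epsilon>0$ with $y_{S,s},y_{B,b}\geq\epsilon$. Reduce both variables by $\epsilon$, and add $\epsilon$ to two others as follows:
\begin{itemize}
\item if $s\in B$, to $y_{S\cap B,s}$ and $y_{S\cup B,b}$;
\item otherwise, if $b\in S$, to $y_{S\cup B,s}$ and $y_{S\cap B,b}$;
\item otherwise, to $y_{S\setminus B,s}$ and $y_{B\setminus S,b}$.
\end{itemize}
The new sets are blocks, and \eqref{eq:L2} is unchanged. Adjust the floors to keep every $m_v$ fixed. This leaves $p_0=0$.

For any two nodes, the pair $(S\cap B,S\cup B)$ contains no more sets separating them than the pair $(S,B)$ does. The same is true of $(S\setminus B,B\setminus S)$. Thus no $\sigma(u,v)$ increases, and \eqref{eq:sym} still holds. The objective decreases by $2\epsilon|S\setminus B||B\setminus S|$ in the first two cases, and by $2\epsilon|S\cap B||\V\setminus(S\cup B)|$ in the third. Both amounts are positive, since $0\notin S\cup B$. This contradicts minimality, so the support is laminar.

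Finally, suppose that \eqref{eq:L1} has slack on an arc $(l,i)\to(l-1,i)$. Add this slack to the floors of all users in $Q_{l,i}$. The arc becomes tight, and no other arc leaves $Q_{l,i}$. Arcs entering $Q_{l,i}$ gain slack, and none of them is an intra-cell arc. Doing this once for each intra-cell arc completes the proof.

\begin{thebibliography}{99}
\bibitem{JC} H. Joudeh and G. Caire, ``Cellular networks with finite precision CSIT: GDoF optimality of multi-cell TIN and extremal gains of multi-cell cooperation,'' arXiv:2008.08945.
\bibitem{DJ16} A. G. Davoodi and S. A. Jafar, ``Aligned image sets under channel uncertainty: Settling conjectures on the collapse of degrees of freedom under finite precision CSIT,'' \emph{IEEE Trans. Inf. Theory}, 2016. arXiv:1403.1541.
\bibitem{DJ17} A. G. Davoodi and S. A. Jafar, ``Generalized degrees of freedom of the symmetric $K$-user interference channel under finite precision CSIT,'' \emph{IEEE Trans. Inf. Theory}, 2017. arXiv:1601.06463.
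\bibitem{DJ19} A. G. Davoodi and S. A. Jafar, ``Optimality of simple layered superposition coding in the 3 user MISO BC with finite precision CSIT,'' \emph{IEEE Trans. Inf. Theory}, 2019. arXiv:1801.07419.
\bibitem{CWJ} Y.-C. Chan, J. Wang, and S. A. Jafar, ``Toward an extremal network theory---robust GDoF gain of transmitter cooperation over TIN,'' \emph{IEEE Trans. Inf. Theory}, 2020. arXiv:1901.09885.
\bibitem{JYCC} H. Joudeh, X. Yi, B. Clerckx, and G. Caire, ``On the optimality of treating inter-cell interference as noise: Downlink cellular networks and uplink-downlink duality,'' \emph{IEEE Trans. Inf. Theory}, 2020.
\bibitem{BFJ} J. Bang-Jensen, A. Frank, and B. Jackson, ``Preserving and increasing local edge-connectivity in mixed graphs,'' \emph{SIAM J. Discrete Math.}, vol.~8, pp.~155--178, 1995.
\bibitem{PS} I. Post and C. Swamy, ``Linear-programming based approximation algorithms for multi-vehicle minimum latency problems,'' in \emph{Proc. SODA}, 2015. arXiv:1411.4573.
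\bibitem{STV} O. Svensson, J. Tarnawski, and L. A. V\'egh, ``A constant-factor approximation algorithm for the asymmetric traveling salesman problem,'' \emph{J. ACM}, 2020. arXiv:1708.04215.
\bibitem{IW} M. Imase and B. M. Waxman, ``Dynamic Steiner tree problem,'' \emph{SIAM J. Discrete Math.}, vol.~4, pp.~369--384, 1991.
\bibitem{AA} N. Alon and Y. Azar, ``On-line Steiner trees in the Euclidean plane,'' \emph{Discrete Comput. Geom.}, vol.~10, pp.~113--121, 1993.
\end{thebibliography}
\end{document}
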